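# Elements of order four in the cohomology of oriented Grassmannians: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matszangosz and Wendt proved that the integral cohomology of the oriented Grassmannians $\widetilde{\mathrm{Gr}}_5(2^t-1)$ and $\widetilde{\mathrm{Gr}}_6(2^t)$, $t\ge4$, has an element of order four in degree $2^t-1$. We prove this by evaluating one explicit characteristic class on one explicit manifold. One further construction gives order-four torsion in $\widetilde{\mathrm{Gr}}_k(n)$ for all $5\le k\le n-5$, with at most two exceptional values of $n$ for each $k$ and each dyadic interval.

## 1. Introduction

Let $\widetilde{\mathrm{Gr}}_k(n)$ be the manifold of oriented $k$-planes in $\mathbb R^n$. Ehresmann [E] showed that all torsion in the integral cohomology of an unoriented real Grassmannian has order two. Matszangosz and Wendt discovered that this fails in the oriented case.

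**Theorem 1** ([MW, Theorem 1.1]). *For every $t\ge4$, each of the groups*
$$H^{2^t-1}\big(\widetilde{\mathrm{Gr}}_5(2^t-1);\mathbb Z\big),\qquad H^{2^t-1}\big(\widetilde{\mathrm{Gr}}_6(2^t);\mathbb Z\big)$$
*contains an element of order exactly four.*

To my knowledge, theirs is the only proof in the literature. Besides the rational cohomology of Grassmannians, it has three main ingredients:

- a criterion for 4-torsion, derived from Ehresmann's theorem and Gysin sequences with twisted coefficients;
- Stong's theorem [St] on the height of $w_1$;
- a computation of the characteristic rank, using Koszul homology and a case-by-case inspection of Stiefel–Whitney monomials.

**What is new.** The proof in Section 3 uses none of these three ingredients. We write down a mod 2 cohomology class $u$ and an integral homology class $z$ of finite order such that
$$\mathrm{Sq}^1u=0,\qquad \langle u,z\rangle=1.$$
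The integral Bockstein of $u$ is then nonzero and divisible by two, so it is twice an element of order four. This last deduction is standard and is also used in [MW]. The difficulty is to show that the Bockstein is nonzero. In [MW] this requires excluding every possible low-degree relation among certain polynomials. Here one cycle suffices. For $t=4$ it is $SU(5)/SO(5)\subset\widetilde{\mathrm{Gr}}_5(10)$, and in general it is a bundle with this fibre.

The cycle fits into $\mathbb R^{2^{t-1}+2}$, so the method proves more.

**Theorem 2.** *Let $5\le k\le n-5$. Suppose that*

- *$k$ is odd and $2^{t-1}+2\le n\le 2^t-1$, or*
- *$k$ is even and $2^{t-1}+3\le n\le 2^t$.*

*Then $H^{2^t-1}(\widetilde{\mathrm{Gr}}_k(n);\mathbb Z)$ contains an element of order exactly four.*

Theorem 2 is proved in Section 4 and is not needed for Theorem 1. It settles part of a conjecture in [MW]; see Section 5.

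## 2. Notation and standard facts

Write $G_{k,l}=\widetilde{\mathrm{Gr}}_k(k+l)$. Let $E$ be its tautological bundle and $F=E^\perp$. Both are oriented, and $w(E)w(F)=1$. For $k\le K$ and $l\le L$ there is a standard inclusion $G_{k,l}\subset G_{K,L}$. Under it, $E$ and $F$ restrict to the bundles of the same name plus trivial summands.

Fix $t\ge4$ and put
$$m=2^{t-1}-1=4r+7,\qquad r=2^{t-3}-2\ge0 .$$
Let $\sigma_i$ be the elementary symmetric polynomials in variables $x_j$ of degree one, and set
$$\sigma=1+\sigma_1+\sigma_2+\cdots,\qquad p_d=\sum_i x_i^d,\qquad a=\sum_{i<j}x_i^mx_j^m=\tfrac12\,(p_m^2-p_{2m}).$$
For an integral symmetric polynomial $f$ and a real vector bundle $V$, let $f(V)$ be the mod 2 class obtained by substituting $w_i(V)$ for $\sigma_i$. The classes $p_d(V)$ and $a(V)$ do not change when trivial summands are added to $V$.

Besides the Whitney formula and the splitting principle, we use three classical facts. For the first two see [MS]. For the third see [T], or [Sa] for an elementary proof.

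**(A)** If $V$ is oriented, then $\mathrm{Sq}^1w_{2i}(V)=w_{2i+1}(V)$.

**(B)** If a section of a rank $d$ bundle $V$ over a closed manifold $Y$ vanishes transversally along $Z$, then $\langle w_d(V)\,y,[Y]\rangle=\langle y,[Z]\rangle$ for every mod 2 class $y$.

**(C)** If $k$ and $l$ are odd, the ring $H^*(G_{k,l};\mathbb Q)$ is generated by Pontryagin classes and one class of odd degree. In particular, it vanishes in degrees congruent to $2$ modulo $4$.

## 3. Proof of Theorem 1

### 3.1. The class

**Lemma 3.** *Let $K,L$ be positive even integers with $K+L=2^t$. Then*
$$u=a(E)+w_{K-2}(E)\,w_L(F)\ \in\ H^{2m}(G_{K,L};\mathbb F_2)$$
*satisfies $\mathrm{Sq}^1u=0$.*

*Proof.* Since $m$ is odd and $\mathrm{Sq}^1x_i=x_i^2$, we have, modulo 2,
$$\mathrm{Sq}^1a=\sum_{i\ne j}x_i^{m+1}x_j^m=p_{m+1}p_m+p_{2m+1}.$$
As $m+1$ is a power of two, $p_{m+1}(E)=w_1(E)^{m+1}=0$. Newton's identity modulo 2 reads
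$$\sum_{d\ge1}p_d=\sum_i\frac{x_i}{1+x_i}=(\sigma_1+\sigma_3+\sigma_5+\cdots)\,\sigma^{-1}.$$
Evaluate this on $E$, so that $\sigma^{-1}$ becomes $w(F)$. In degree $2m+1=K+L-1$, the ranks of $E$ and $F$ leave only one term. Thus
$$\mathrm{Sq}^1a(E)=p_{2m+1}(E)=w_{K-1}(E)\,w_L(F).$$
By (A), this equals $\mathrm{Sq}^1\big(w_{K-2}(E)\,w_L(F)\big)$. ∎

### 3.2. The cycle

Let $\Lambda_n=SU(n)/SO(n)$ be the manifold of *special Lagrangian planes* [HL]. These are the oriented real $n$-planes $g\mathbb R^n\subset\mathbb C^n$ with $g\in SU(n)$. Each such plane $P$ satisfies $P^\perp=iP$. The Stiefel–Whitney classes of the tautological bundle satisfy
$$\langle w_2w_3\cdots w_n,[\Lambda_n]\rangle=1. \tag{1}$$

This is classical (see [MT, Chapter III]), but here is a proof. For $n\ge2$, projecting $ie_n$ orthogonally to $P$ gives a section of the tautological bundle. It vanishes exactly when $e_n\in P$, that is, along $\Lambda_{n-1}$. The tangent space at $P$ consists of the traceless symmetric operators $A$ on $P$, via the curves $e^{isA}P$. At a zero, the derivative of the section is $A\mapsto Ae_n$, which is onto. So (1) follows from (B) by induction, starting from the point $\Lambda_1$.

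Now let $X$ be the Grassmannian of quaternionic 2-planes in $\mathbb H^{r+2}$. It has real dimension $8r$. Let $S$ be its tautological bundle and $Q=S^\perp$, so that $Q$ has real rank $4r$. The complex bundle $S\oplus\mathbb C$ has structure group $Sp(2)\subset SU(4)\subset SU(5)$. We can therefore form its bundle of special Lagrangian planes,
$$\Lambda_5\longrightarrow M\longrightarrow X .$$
The closed manifold $M$ has dimension $8r+14=2m$. It is orientable, because the base and the fibre are simply connected.

A point of $M$ gives an oriented 5-plane in $\mathbb H^{r+2}\oplus\mathbb C=\mathbb R^{m+3}$. This defines a map
$$\varphi\colon M\to G_{5,m-2}.$$
We omit pullbacks to $M$ from the notation. On $M$ we have $E\oplus iE=S\oplus\mathbb C$, and hence
$$w(E)^2=w(S)=w(Q)^{-1}. \tag{2}$$

**Lemma 4.** $\langle a(E),[M]\rangle=1$.

*Proof.* Write $w_i=w_i(E)$. We work in $\mathbb Z[\sigma_1,\dots,\sigma_5]$. For $I\subseteq\{2,3,4,5\}$ put $\partial_I=\prod_{i\in I}\partial/\partial\sigma_i$, and let $D=\partial_{\{2,3,4,5\}}$.

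*Step 1: only monomials with four odd exponents contribute.* By (2), each $w_i^2$ is pulled back from $X$. So a product of such squares vanishes if its degree exceeds $8r$. Since $2+3+4+5=14$, a monomial $w_2^{b_2}w_3^{b_3}w_4^{b_4}w_5^{b_5}$ of degree $8r+14$ vanishes unless all four exponents are odd. The operator $\sigma_2\sigma_3\sigma_4\sigma_5D$ multiplies the corresponding monomial in the $\sigma_i$ by $b_2b_3b_4b_5$. As $w_1=0$, it follows that
$$a(E)=w_2w_3w_4w_5\cdot(Da)(E). \tag{3}$$

*Step 2: computing $Da$.* Differentiating $\log\sigma=\sum_{d\ge1}(-1)^{d-1}p_d/d$ gives, for $I\neq\emptyset$,
$$\partial_Ip_d=\pm\, d\,(|I|-1)!\;\big[\sigma^{-|I|}\big]_{d-\sum_{i\in I}i}\,, \tag{4}$$
where $[\;\cdot\;]_j$ denotes the part of degree $j$. In particular, $Dp_{2m}$ is divisible by $4$. Apply the Leibniz rule to $2a=p_m^2-p_{2m}$ and divide by two. This gives
$$Da\equiv\sum_{\{I,J\}}\partial_Ip_m\cdot\partial_Jp_m \pmod 2,$$
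where the sum is over unordered splittings $I\sqcup J=\{2,3,4,5\}$.

By (4), $\partial_Ip_m$ is even when $|I|\ge3$. So only the splittings $23|45$, $24|35$ and $25|34$ remain. By (4) and (2), $(\partial_{\{i,j\}}p_m)(E)=w_{m-i-j}(Q)$. Since $m=4r+7$ and $Q$ has rank $4r$, we get
$$(Da)(E)=w_{4r+2}(Q)\,w_{4r-2}(Q)+w_{4r+1}(Q)\,w_{4r-1}(Q)+w_{4r}(Q)^2=w_{4r}(Q)^2. \tag{5}$$

*Step 3: evaluation.* Projecting the first two basis vectors of $\mathbb H^{r+2}$ to $Q$ gives a section of $Q\oplus Q$ over $X$. Its only zero is the plane $\mathbb H^2$. This zero is transversal: on the tangent space $\mathrm{Hom}_{\mathbb H}(\mathbb H^2,\mathbb H^r)$, the derivative is $B\mapsto-(Be_1,Be_2)$. Over $M$, the section therefore vanishes transversally along one fibre $\Lambda_5$. Now (3), (5), (B) and (1) give
$$\langle a(E),[M]\rangle=\langle w_2w_3w_4w_5\cdot w_{8r}(Q\oplus Q),[M]\rangle=\langle w_2w_3w_4w_5,[\Lambda_5]\rangle=1.\qquad∎$$

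### 3.3. Conclusion

Take $K=6$ and $L=2^t-6$ in Lemma 3. The two Grassmannians of Theorem 1 are the last two spaces in the chain
$$G_{5,m-2}\subset G_{5,L}\subset G_{6,L}.$$
Let $G$ be either of them, and restrict $u$ to $G$.

Since $2m\equiv2\pmod 4$, the class $z=\varphi_*[M]\in H_{2m}(G_{5,m-2};\mathbb Z)$ has finite order by (C). Since $m-2<L$, the class $w_L(F)$ vanishes on $G_{5,m-2}$. So $u$ restricts there to $a(E)$, and Lemma 4 gives $\langle u,z\rangle=1$.

Every integral cohomology class evaluates to zero on a homology class of finite order. Hence $u\in H^{2m}(G;\mathbb F_2)$ is not the reduction of an integral class. Its Bockstein $\beta u\in H^{2m+1}(G;\mathbb Z)$ is therefore nonzero, of order two.

The mod 2 reduction of $\beta u$ is $\mathrm{Sq}^1u=0$. So $\beta u=2y$ for some $y\in H^{2m+1}(G;\mathbb Z)$. The element $y$ has order exactly four, and $2m+1=2^t-1$. This proves Theorem 1. ∎

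## 4. Proof of Theorem 2

Put $l=n-k$, and let $k',l'\ge5$ be the largest odd integers not exceeding $k,l$ respectively. The hypotheses say that
$$2^{t-1}+2\le k'+l'\le 2^t-2,$$
and they force $t\ge4$. We can therefore choose odd $k_0,l_0$ and even $K,L$ with
$$5\le k_0\le k\le K,\qquad 5\le l_0\le l\le L,\qquad k_0+l_0=m+3,\qquad K+L=2^t .$$
Then $G_{k_0,l_0}\subset G_{k,l}\subset G_{K,L}$, and $l_0<L$ by parity. The argument of Section 3.3 applies unchanged once we find a class $z\in H_{2m}(G_{k_0,l_0};\mathbb Z)$ with $\langle a(E),z\rangle=1$.

Write $k_0=5+2c$, so that $0\le c\le2r$. Regard $Q$ as a complex bundle of rank $2r$. Let $X'\to X$ be the bundle of complex $c$-planes in $Q$, with tautological bundle $W$. The integral class $\xi=e(W)^{2r-c}$, where $e$ is the Euler class, restricts on each fibre $\mathrm{Gr}_c(\mathbb C^{2r})$ to the class of a point, up to sign.

Let $M'=M\times_XX'$, a closed orientable manifold. The subbundle $E\oplus W\subset\mathbb R^{m+3}$, with $E$ the rank five bundle on $M$, defines a map $\psi\colon M'\to G_{k_0,l_0}$. Put
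$$z=\psi_*\big(\xi\cap[M']\big)\in H_{2m}(G_{k_0,l_0};\mathbb Z).$$
By the definition of $a$,
$$a(E\oplus W)=a(E)+p_m(E)\,p_m(W)+a(W).$$
Here $p_m(W)=0$, because $m$ is odd and a complex bundle has no odd Stiefel–Whitney classes. Also $a(W)\,\xi=0$, because this class comes from $X'$ and has degree $\dim M'>\dim X'$. Integrating along the fibres of $M'\to M$ and using Lemma 4, we obtain
$$\langle a(E\oplus W)\,\xi,[M']\rangle=\langle a(E)\,\xi,[M']\rangle=\langle a(E),[M]\rangle=1 .$$
So $z$ has the required property. ∎

## 5. Comparison with the conjecture and data in [MW]

**The conjecture.** Parts (3) and (4) of [MW, Conjecture 8.6] predict 4-torsion for even and odd $k$ respectively. For $5\le k\le n-5$, they are derived in [MW, Theorem 8.7] from a conjectural formula for the characteristic rank. In that range, Theorem 2 proves part (4) unconditionally. It also proves part (3) whenever $k(n-2^{t-1})>2^{t-1}$. We make no claim about the remaining cases of part (3), or about the characteristic rank itself.

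**The data.** The computer calculations in [MW, Remark 8.10] list these degrees of 4-torsion:

- $28,32,32,36,36,40$ for $\widetilde{\mathrm{Gr}}_5(18)$;
- $32,33,36,37,40,41$ for $\widetilde{\mathrm{Gr}}_5(19)$.

Theorem 2 gives degree $31$ in both cases. The printed lists appear to be shifted by one. These orientable manifolds have dimensions $65$ and $70$, so Poincaré duality requires the lists to be symmetric under $i\mapsto66-i$ and $i\mapsto71-i$ respectively. As printed, they are not. After subtracting one from every entry, both lists are symmetric and both contain $31$.
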